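# A short proof of the characterization of trace zero symmetric nonnegative 5×5 matrices

Claude

*Autonomous unpublished manuscript*

## Abstract

The symmetric nonnegative inverse eigenvalue problem (SNIEP) asks which real lists are spectra of symmetric nonnegative matrices. Spector answered this question for $5\times5$ matrices of trace zero. We give a short, self-contained proof of his theorem. Apart from the classical lists with at most one positive term, every admissible list is realized by a single matrix pattern, whose entries are read off from a quadratic and two values of a cubic.

## 1. Introduction

The nonnegative inverse eigenvalue problem (NIEP) asks which lists of $n$ complex numbers are spectra of nonnegative matrices. Restricting to real lists gives RNIEP, and requiring the matrix to be symmetric gives SNIEP.

For $n\le4$ the last two problems are settled by the work of Loewy and London [7] and Fiedler [3], and they have the same answer. Johnson, Laffey and Loewy [5] showed that the answers do not agree for all $n$. For $n=5$, Laffey and Meehan [6] settled NIEP with trace zero, and Verbeken and Ginis [15] have announced a solution with positive trace. For partial results on SNIEP with $n=5$ and positive trace, see [4, 8, 9, 10, 13].

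Spector [12] settled SNIEP for $n=5$ and trace zero. His proof uses two theorems of Fiedler, a partition theorem of Loewy, and a matrix whose characteristic polynomial is checked through polynomial identities of high degree. The simplest later proof known to us is that of Somphotphisut and Wiboonton [11]. They list explicit matrices for $\lambda_3\le0$. For $\lambda_3>0$ they prove two auxiliary inequalities and find a further matrix by intersecting a circle with a hyperbola. Both papers quote the necessary condition of McDonald and Neumann [10].

In the proof below, one pattern handles all lists with $\lambda_2>0$. No auxiliary polynomial inequality has to be proved and no nonlinear system has to be solved. The Perron and McDonald–Neumann conditions give an interlacing relation that makes the entries real. Only one entry is then of doubtful sign, and the trace of the cube decides it. We assume only the Perron–Frobenius theorem and elementary facts about symmetric matrices.

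Several ingredients are borrowed. The splitting of a matrix by a reflection is described by Cantoni and Butler [1] and was applied to this problem in [11]. Separating $\lambda_3,\lambda_5$ from the other eigenvalues is implicit in the five-cycle matrices of [13], whose trace zero members are the special case $a=0$, $w=c$ of our pattern. Recovering entries from values of the desired characteristic polynomial is the classical proof of the converse of the interlacing theorem, see [2]. Theorems 1 and 4 are known. We prove them for completeness and claim no novelty for those arguments.

Section 2 fixes notation and derives the necessary conditions. Section 3 states Spector's theorem in its geometric and algebraic forms. Section 4 supplies the matrices, and Section 5 proves both forms.

## 2. Notations and some necessary conditions

We call a list *realizable* if it is the spectrum of a symmetric nonnegative matrix of trace zero. Such a matrix has zero diagonal. For $\sigma=(\lambda_1,\dots,\lambda_5)$ with $\lambda_1\ge\dots\ge\lambda_5$, put $s_k=\sum_i\lambda_i^k$.

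If $N$ realizes $\sigma$, then $s_1=0$ and $s_3=\operatorname{tr}N^3\ge0$. The Perron–Frobenius theorem gives $\lambda_1+\lambda_5\ge0$. The remaining condition is the trace zero case of [10, Lemma 4.1], as extended to reducible matrices in [8].

**Theorem 1 (McDonald–Neumann)**: If $\sigma$ is realizable, then $\lambda_2+\lambda_5\le0$.

**Proof**: Let $N=(n_{ij})$ realize $\sigma$. By continuity of eigenvalues, we may assume that all off-diagonal entries are positive. Then $\lambda_1$ has a positive eigenvector. Take an eigenvector $v$ for $\lambda_2$ orthogonal to it, so that $v$ has entries of both signs. One of the two signs occurs at most twice. After changing the sign of $v$ and permuting indices if necessary, we have $v_1>0$, $v_1\ge v_2$ and $v_3,v_4,v_5\le0$. Hence

$$\lambda_2v_1=\sum_{j=2}^5 n_{1j}v_j\le n_{12}v_2\le n_{12}v_1,$$

so $\lambda_2\le n_{12}$. The Rayleigh quotient of $(1,-1,0,0,0)^T$ equals $-n_{12}$, so $\lambda_5\le-n_{12}$. ∎

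The rest of this section is needed only for the geometric form of the theorem. As in [12], a list with sum zero is *normalized* if $1=\lambda_1\ge\dots\ge\lambda_5\ge-1$. Such a list has $\lambda_5\le-\frac14$, so it can be written as

$$\sigma=(1,\,x,\,y,\,d-x-y,\,-d-1),\qquad -\tfrac34\le d\le0. \tag{1}$$

We use the following points of the $xy$ plane:

$$A=\left(\tfrac d3,\tfrac d3\right),\qquad B=\left(d+\tfrac12,d+\tfrac12\right),\qquad C=(3d+2,-d-1),$$

$$F=(d+1,d),\qquad G=\left(d+1,-\tfrac12\right),\qquad J=(2d+1,0),\qquad O=(0,0).$$

Put $\kappa=-d(d+1)$, and let $d_0=\frac{\sqrt5-3}{4}$ be the larger root of $4d^2+6d+1$. For $d_0\le d<0$, let $f(d)$ be the real solution of

$$2t(t-d)^2=\kappa. \tag{2}$$

It is unique, because the left side is nonpositive for $t\le0$ and strictly increasing for $t\ge0$. Define also

$$g(d)=\frac12\sqrt{\frac{4d^2+6d+1}{2d+1}},\qquad h(x)=-\frac{x-d}{2}+\frac12\sqrt{(x+d)^2+\frac{4\kappa}{x-d}}\quad(x\ge0),$$

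$$H=\big(f(d),f(d)\big),\qquad I=\left(d+\tfrac12+g(d),\ d+\tfrac12-g(d)\right).$$

Section 5 shows that $H$ and $I$ lie on the graph of $h$. Let $P$ be the closed region bounded by the arc of this graph from $H$ to $I$ and the segments $IF$, $FG$, $GA$, $AH$. For $d=0$, let $P$ be the triangle $AFG$.

This is the region $P$ of [12], where $f$ is written in radicals. Indeed, Cardano's substitution $t=\frac13(2d-k-d^2/k)$ turns (2) into $k^3+d^6/k^3=2d^3-\frac{27}2\kappa$. Solving this quadratic equation for $k^3$ gives the value used there,

$$4k^3=4d^3+27d^2+27d+3\sqrt3\sqrt{d^2(d+1)(8d^2+27d+27)}.$$

## 3. Statement of main result

**Theorem 2 (Spector, geometric form)**: The list (1) is normalized and realizable if and only if $(x,y)$ belongs to

a) the triangle $ABC$, when $-\frac34\le d\le-\frac12$,

b) the quadrangle $ABFG$, when $-\frac12\le d\le d_0$,

c) the region $P$, when $d_0\le d\le0$.

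We shall deduce this from the following statement.

**Theorem 3 (Spector, algebraic form)**: A list $\lambda_1\ge\dots\ge\lambda_5$ is realizable if and only if

1. $s_1=0$,
2. $s_3\ge0$,
3. $\lambda_2\le-\lambda_5\le\lambda_1$.

When $\lambda_3\le0$, conditions 1 and 3 alone are sufficient.

The inequality $-\lambda_5\le\lambda_1$ is part of the normalization in [12] and is stated explicitly in [13]. It cannot be dropped, as the list $(5,5,-2,-2,-6)$ shows.

## 4. Preliminary results

We begin with the trace zero case of Fiedler's symmetric version [3] of Suleimanova's theorem [14].

**Theorem 4 (Fiedler)**: If $\lambda_2,\dots,\lambda_n\le0$ and $\lambda_1+\dots+\lambda_n=0$, then $(\lambda_1,\dots,\lambda_n)$ is realizable.

**Proof**: For $n=1$ take the zero matrix. For $n>1$ put $\rho=\lambda_1+\lambda_n\ge0$. By induction, some matrix $N$ realizes $(\rho,\lambda_2,\dots,\lambda_{n-1})$. Let $z$ be a nonnegative unit eigenvector for its largest eigenvalue $\rho$, and put $\theta=\sqrt{-\lambda_1\lambda_n}$. The matrix

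$$\begin{pmatrix}N&\theta z\\ \theta z^T&0\end{pmatrix}$$

has the eigenvalues $\lambda_2,\dots,\lambda_{n-1}$ on the vectors $(v,0)$ with $v\perp z$. On the span of $(z,0)$ and $(0,1)$ it acts as $\begin{pmatrix}\rho&\theta\\ \theta&0\end{pmatrix}$, whose eigenvalues are $\lambda_1$ and $\lambda_n$. ∎

All other lists will be realized by the next pattern.

**Lemma 1**: For real $a,b,c,u,w$, let

$$M=\begin{pmatrix}
0&w+c&0&w-c&b\\
w+c&0&u&a&w-c\\
0&u&0&u&0\\
w-c&a&u&0&w+c\\
b&w-c&0&w+c&0
\end{pmatrix}.$$

The characteristic polynomial of $M$ is $p_+p_-$, where

$$p_+(t)=t(t-a)(t-b)-4w^2t-2u^2(t-b),\qquad p_-(t)=(t+a)(t+b)-4c^2.$$

If $a=0$, then $\operatorname{tr}M^3=12b(w^2-c^2)$.

**Proof**: The vectors $(\xi,\eta,\zeta,\eta,\xi)^T$ and the vectors $(\xi,\eta,0,-\eta,-\xi)^T$ form complementary invariant subspaces. In these coordinates $M$ acts on them by

$$\begin{pmatrix}b&2w&0\\2w&a&u\\0&2u&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}-b&2c\\2c&-a\end{pmatrix},$$

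whose characteristic polynomials are $p_+$ and $p_-$. If $a=0$, the only possible triangles in the graph of $M$ are $\{1,2,5\}$ and $\{1,4,5\}$. Each contributes $6b(w+c)(w-c)$ to $\operatorname{tr}M^3$. ∎

## 5. Proof of main result

**Proof of Theorem 3**: Necessity was shown in Section 2. Assume conditions 1 and 3, and also condition 2 if $\lambda_3>0$. Theorem 4 covers $\lambda_2\le0$, so let $\lambda_2>0$. Since $\lambda_2+\lambda_3+\lambda_4=-(\lambda_1+\lambda_5)\le0$, we have $\lambda_4<0$.

We choose the parameters in Lemma 1 so that $p_-$ has the roots $\lambda_3,\lambda_5$ and $p_+$ has the roots $\lambda_1,\lambda_2,\lambda_4$. Put

$$(a,b,c)=\begin{cases}(-\lambda_3,\ -\lambda_5,\ 0)&\text{if }\lambda_3\le0,\\[2pt] \left(0,\ -\lambda_3-\lambda_5,\ \tfrac12\sqrt{-\lambda_3\lambda_5}\right)&\text{if }\lambda_3>0.\end{cases}$$

Then $p_-(t)=(t-\lambda_3)(t-\lambda_5)$ and $a+b=\lambda_1+\lambda_2+\lambda_4$. Moreover,

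$$\lambda_4<0<\lambda_2\le b\le\lambda_1. \tag{3}$$

For $\lambda_3\le0$ the bounds on $b$ are condition 3. For $\lambda_3>0$ they follow from $b<-\lambda_5\le\lambda_1$ and $b-\lambda_2=\lambda_1+\lambda_4\ge0$.

Let $q(t)=(t-\lambda_1)(t-\lambda_2)(t-\lambda_4)$. By (3) we have $q(0)>0\ge q(b)$, so we may put

$$u=\sqrt{\frac{q(0)}{2b}},\qquad w=\sqrt{\frac{-q(b)}{4b}}.$$

The monic cubics $p_+$ and $q$ have the same coefficient of $t^2$, and they agree at the distinct points $0$ and $b$. Hence $p_+=q$, and $M$ has spectrum $\sigma$.

The numbers $a,b,c,u,w$ are nonnegative, so it remains to check that $w\ge c$. If $\lambda_3\le0$, then $c=0$. If $\lambda_3>0$, then $a=0$, and Lemma 1 gives

$$12b(w^2-c^2)=\operatorname{tr}M^3=s_3\ge0.$$

Thus $M$ realizes $\sigma$. ∎

**Proof of Theorem 2**: We translate Theorem 3 into the coordinates (1). The normalization and condition 3 together say that

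$$y\le x,\qquad x+2y\ge d,\qquad x+y\le2d+1,\qquad x\le d+1.$$

Call this polygon $Q$. The first three inequalities define the triangle $ABC$. The fourth is redundant for $d\le-\frac12$, and otherwise cuts off the vertex $C$ along $FG$. So $Q=ABC$ for $d\le-\frac12$, and $Q=ABFG$ for $d\ge-\frac12$.

By Theorem 3, the required set is obtained from $Q$ by deleting the points with $y>0$ and $s_3<0$. If $d\le-\frac12$, then $2y\le x+y\le0$ on $Q$, which proves a).

Now let $d\ge-\frac12$. The part of $Q$ with $y\ge0$ is the triangle $OBJ$. The identity $x^3+y^3+z^3=(x+y+z)^3-3(x+y)(y+z)(z+x)$, with $z=d-x-y$, gives

$$s_3=3(\kappa-\Phi),\qquad\text{where }\ \Phi(x,y)=(x+y)(x-d)(y-d).$$

For $x,y\ge0$, the function $\Phi$ is nondecreasing in each variable. On the side $BJ$,

$$\Phi\left(d+\tfrac12+\tau,\ d+\tfrac12-\tau\right)-\kappa=\tfrac14(4d^2+6d+1)-(2d+1)\tau^2,\qquad 0\le\tau\le d+\tfrac12. \tag{4}$$

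If $d\le d_0$, then (4) is nonpositive. Every point of $OBJ$ can be moved to $BJ$ by increasing $x$, so $\Phi\le\kappa$ on the whole triangle. Nothing is deleted, which proves b).

If $d_0\le d<0$, then

$$\Phi(O)=0<\kappa\le\Phi(B),\qquad \Phi(J)=(2d+1)\kappa<\kappa.$$

Along the sides of the triangle, $\Phi$ increases strictly from $O$ to $B$ and decreases strictly from $B$ to $J$. It therefore equals $\kappa$ exactly once on each of these two sides, at $H$ by (2) and at $I$ by (4). On $OJ$ it stays below $\kappa$. Furthermore,

$$\frac{\Phi-\kappa}{x-d}=\left(y+\frac{x-d}2\right)^2-\frac14\left((x+d)^2+\frac{4\kappa}{x-d}\right),$$

so for $x,y\ge0$ the difference $\Phi-\kappa$ has the sign of $y-h(x)$. Hence the graph of $h$ meets the triangle exactly in its arc from $H$ to $I$. The deleted points are those of the corner $HBI$ lying strictly above this arc, and what remains of $Q$ is $P$.

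Finally, if $d=0$, then $s_3=-3xy(x+y)$, so every point of $Q$ with $y>0$ is deleted. What remains is the triangle $AFG=P$. This proves c). ∎
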